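\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\ci}{{\rm i}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\vep}{\varepsilon}
\newcommand{\rhoc}{\rho_{\mathrm c}}
\newcommand{\ommin}{\omega_{\mathrm{min}}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\mean}[1]{\langle #1\rangle}

\title{A short proof of multi-state condensation\\ in Berlin--Kac spherical models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lukkarinen proved that the supercritical complex spherical model is close, in Wasserstein distance, to the product of a critical Gaussian field and a condensate living on a few Fourier modes. We give a short and elementary proof of this theorem. Once the amplitude of a single ground state mode has been integrated out, both measures are described by one product measure, restricted to two nearly equal sets. They can then be coupled so that, outside a small event, they differ in that one amplitude only. The argument needs no smallness assumption on the error parameter, and it replaces a constant exponential in the number of condensate modes by one which grows as the square root of this number. If the condensate is given its own Gibbs distribution, the energy gap condition can be dropped as well.
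\end{abstract}

\section{Introduction}

The spherical model of Berlin and Kac \cite{BK} is a lattice field with a quadratic energy, constrained to have a fixed total mass $\sum_x|\phi_x|^2=\rho V$, where $V$ is the number of sites. In three or more dimensions, Gaussian fluctuations can absorb only a bounded density $\rhoc$. If $\rho>\rhoc$, the excess $\Delta=\rho-\rhoc$ collects in the Fourier modes of lowest energy, as it does in the ideal Bose gas.

Lukkarinen \cite{L} made this picture quantitative for a complex field with an arbitrary translation invariant quadratic energy. The Fourier modes are divided into $V_0$ condensate modes and a normal fluid. The main theorem of \cite{L} bounds the Wasserstein distance from the spherical model measure $\mu_0$ to a measure $\mu_1$ under which the two parts are independent, the fluid is Gaussian, and the condensate has density exactly $\Delta$. Estimates for local correlations are deduced from this bound. Later, Aru and Korzhenkova \cite{AK} found the local limit of the real model at all temperatures, and Krishnan and Ray \cite{KR} studied the complex model in connection with the discrete nonlinear Schr\"odinger equation. These works concern nearest neighbour interactions, for which the condensate is a single mode.

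The proof in \cite[Sec.~5]{L} first makes two nonlinear changes of variables: the condensate is rescaled by a function of the fluid, and each fluid mode is rescaled by a function of the condensate. The weight which results is then shown to be close to one in $L^2$. Finally, the transport costs of the two rescalings and of the unmatched mass are estimated separately, the last one with the help of fourth moments.

The proof below avoids these steps. We integrate out the constraint using one mode of zero energy, and leave all other modes where they are. Both measures are then bounded from below by nearly the same piece of one product measure, provided that their normalization constants are not too large. Those constants are controlled by a single increasing function and its behaviour under scaling. Because the two measures have the same second moment, the parallelogram law lets us discard the unmatched mass without estimating its cost.

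Two ingredients are borrowed. The first is the use of the ground state as a reservoir for the other modes. For the Bose gas this appears in \cite{P,N}, and Chatterjee and Diaconis \cite[Sec.~3]{CD} base their analysis on the resulting description by independent variables conditioned on an inequality. The same description of the complex Bingham distribution, of which $\mu_0$ is an instance, is standard in statistics \cite{K,KCE}, and the zero mode is also treated separately in \cite{AK,KR}. The second is the completion of a partial coupling by a product measure. This is the classical maximal coupling construction \cite{Lin}; it is used in \cite{L} too, where it is credited to Saksman and Webb. Our contribution is to apply the reservoir description to $\mu_0$ and $\mu_1$ at once, with the same reservoir mode, and to compare them directly in these coordinates.

The results are stated in Sec.~\ref{sec:results}, where the theorem of \cite{L} appears as Corollary \ref{th:L}. The two formulas given for $\mu_1$ in \cite{L} differ by a sign, and the example in Sec.~\ref{sec:example} shows which of them must be used. Sec.~\ref{sec:proof} contains the proof of the main result. It relies only on two standard facts, both verified in the Appendix.

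\section{Condensate and normal fluid}\label{sec:results}

\subsection{Notations and the spherical model measure}

We use the normalizations of \cite{L}. Let $V=L^d$, and let $\Lambda^*=(L^{-1}\Z/\Z)^d\subset\T^d$ be the dual of the periodic lattice of side $L$. A field $\phi$ is described by its Fourier components $\Phi_k=\sum_x\phi_x\rme^{-\ci2\pi k\cdot x}$, $k\in\Lambda^*$. The Wasserstein distance $W_2$ is taken with respect to the norm
\[
 \norm{\Phi}^2:=\frac1V\sum_{k\in\Lambda^*}|\Phi_k|^2=\sum_x|\phi_x|^2\,.
\]
Given energies $\omega(k)\in\R$, $k\in\Lambda^*$, set $\omega_0:=\min_{\Lambda^*}\omega$ and $e_k:=\omega(k)-\omega_0$. The spherical model at density $\rho>0$ is the probability measure
\begin{equation}\label{eq:mu0}
 \mu_0[\rmd\Phi]\propto
 \exp\Bigl(-\frac1V\sum_{k\in\Lambda^*}e_k|\Phi_k|^2\Bigr)\,
 \delta\bigl(\norm{\Phi}^2-\rho V\bigr)\,\rmd\Phi\,,
\end{equation}
where $\rmd\Phi$ is the Lebesgue measure on $\C^{\Lambda^*}$. Because of the constraint, writing $\omega(k)$ in place of $e_k$ gives the same measure.

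\subsection{Factorized measures}

\begin{definition}
A \emph{split} is a partition of $\Lambda^*$ into nonempty sets $\Lambda_0^*$ (the condensate) and $\Lambda_+^*$ (the normal fluid) such that $e_k>0$ on $\Lambda^*_+$. We set $V_0:=|\Lambda_0^*|$ and
\[
 \delta_L:=\frac{\max_{k\in\Lambda_0^*}e_k}{\min_{k\in\Lambda_+^*}e_k}\,,\qquad
 \rhoc:=\frac1V\sum_{k\in\Lambda_+^*}\frac1{e_k}\,,\qquad
 \sigma^2:=\frac1{V^2}\sum_{k\in\Lambda_+^*}\frac1{e_k^2}\,.
\]
\end{definition}

The splits ``separated by an energy interval'' in \cite{L} are those with $\delta_L<1$. Suppose that $\Delta:=\rho-\rhoc>0$, and denote
\[
 E_+:=\frac1V\sum_{k\in\Lambda_+^*}e_k|\Phi_k|^2\,,\qquad
 E_0:=\frac1V\sum_{k\in\Lambda_0^*}e_k|\Phi_k|^2\,,\qquad
 \rho_0:=\frac1{V^2}\sum_{k\in\Lambda_0^*}|\Phi_k|^2\,.
\]
For $\delta_L<1$, the factorized probability measure of \cite{L} is
\begin{equation}\label{eq:mu1}
 \mu_1[\rmd\Phi]\propto
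 \rme^{-E_+}\,\rme^{-E_0(1+\rhoc/\Delta)}
 \prod_{k\in\Lambda_+^*}\Bigl(1-\frac{E_0}{Ve_k\Delta}\Bigr)^{-1}
 \delta(\rho_0-\Delta)\,\rmd\Phi\,.
\end{equation}
This is the measure defined in \cite[Eq.~(5.1)]{L}, for which the theorem is proved there. The earlier display \cite[Eq.~(2.10)]{L}, meant to define the same measure, has $1-\rhoc/\Delta$ in the exponent. That sign is a misprint; see Sec.~\ref{sec:example}.

We also consider a simpler probability measure, defined for every split, in which the condensate is itself a spherical model:
\begin{equation}\label{eq:mubar}
 \bar\mu_1[\rmd\Phi]\propto\rme^{-E_+}\,\rme^{-E_0}\,\delta(\rho_0-\Delta)\,\rmd\Phi\,.
\end{equation}
Under both $\mu_1$ and $\bar\mu_1$, the normal fluid is independent of the condensate and has the Gaussian law $\mu_+$ with density proportional to $\rme^{-E_+}$.

\subsection{Main results}

\begin{theorem}\label{th:main}
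Fix $L$, the energies $\omega(k)$, a split, and a density $\rho>\rhoc$.
\begin{enumerate}
\item\label{it:one} If $\delta_L\le\frac12$, then
$\displaystyle W_2(\mu_0,\mu_1)^2\le 8L^d\,\frac{V_0\,\rho}{\Delta}\,\max(\sigma,\delta_L\rhoc)$.
\item\label{it:two} For any value of $\delta_L$,
$\displaystyle W_2(\mu_0,\bar\mu_1)^2\le 8L^d\,\frac{V_0\,\rho}{\Delta}\,\sigma$.
\end{enumerate}
\end{theorem}

The first item contains the main theorem of \cite{L}, including its explicit constant.

\begin{corollary}[{\cite[Theorem 2.2]{L}}]\label{th:L}
Suppose that $\rho>\rhoc$ and $\delta_L\le\frac12$, and let $\vep_L:=\max(2\delta_L,\sigma^2/\rhoc^2)$. Then
\begin{equation}\label{eq:L}
 W_2(\mu_0,\mu_1)\le C_2L^{\frac d2}\vep_L^{\frac14}\,,\qquad
 C_2=2^4(\rho/\Delta)^{V_0/2}\sqrt{(\rho+\Delta)V_0}\,.
\end{equation}
The bound remains true with the smaller constant $\sqrt{8V_0\rho\rhoc/\Delta}$ in place of $C_2$.
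\end{corollary}

\begin{proof}
Both $\sigma$ and $\delta_L\rhoc$ are at most $\rhoc\sqrt{\vep_L}$, so item \ref{it:one} gives the bound with the second constant. That constant is less than $C_2$, because $\rhoc<\rho+\Delta$ and $\rho/\Delta\le(\rho/\Delta)^{V_0}$.
\end{proof}

The further hypothesis $\vep_L\le\Delta^2/(2^5V_0^2\rho^2)$ of \cite{L} is thus not needed. Moreover, with item \ref{it:two} one does not have to locate a gap in the spectrum before passing to large lattices.

\begin{corollary}\label{th:omega}
Let $d\ge3$, and let $\omega\in C^2(\T^d)$ attain its minimum $\ommin$ at finitely many points, each with an invertible Hessian. Fix $\rho>\rho_\infty:=\int_{\T^d}(\omega(k)-\ommin)^{-1}\rmd k$, and choose $\Lambda_0^*=\{k\in\Lambda^*:e_k\le L^{-2}\}$. As $L\to\infty$, the number $V_0$ stays bounded, $\rhoc\to\rho_\infty$, and
\[
 L^{-\frac d2}\,W_2(\mu_0,\bar\mu_1)=
 \begin{cases}
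 O(L^{-1/2})\,,&d=3\,,\\
 O(L^{-1}(\ln L)^{1/4})\,,&d=4\,,\\
 O(L^{-d/4})\,,&d\ge5\,.
 \end{cases}
\]
\end{corollary}

\begin{proof}
Let $D(k)$ be the distance from $k$ to the set of minimum points, and let $C$ denote constants depending only on $\omega$ and $d$. Taylor's formula and compactness give $D^2/C\le\omega-\ommin\le CD^2$. Hence $\omega_0-\ommin\le CL^{-2}$, and $D(k)^2+L^{-2}\le C(e_k+L^{-2})$ on $\Lambda^*$. On $\Lambda^*_0$ this yields $D\le C/L$, so $V_0\le C$. On $\Lambda_+^*$ it yields $1/e_k\le C/(D(k)^2+L^{-2})$. At most $Cj^{d-1}$ points of $\Lambda^*$ satisfy $j-1\le LD(k)<j$, and therefore
\[
 \sigma^2\le CL^{4-2d}\sum_{1\le j\le CL}j^{d-5}\,.
\]
This is $O(L^{-2})$, $O(L^{-4}\ln L)$ and $O(L^{-d})$ in the three cases.

Next, $\rhoc$ is the integral of the step function which equals $1/e_k$ on the cube of side $1/L$ centred at $k\in\Lambda^*_+$ and vanishes elsewhere. These functions are dominated by the integrable function $CD^{-2}$, and they converge almost everywhere to $(\omega-\ommin)^{-1}$. Thus $\rhoc\to\rho_\infty<\rho$, and item \ref{it:two} of Theorem \ref{th:main} gives the claim.
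\end{proof}

These are the rates found for nearest neighbour interactions in \cite[Sec.~4.1]{L}. For general $\omega$, the bound obtained for $\mu_1$ in \cite[Corollary 2.6]{L} has an exponent which deteriorates with the number of low-lying modes.

\section{An example with two condensate modes}\label{sec:example}

Let $\mu_1^-$ be the measure \eqref{eq:mu1} with $1-\rhoc/\Delta$ in place of $1+\rhoc/\Delta$. We check that \eqref{eq:L} fails for $\mu_1^-$. Nothing in this section is used later.

Take $\rho=2$ and $\Lambda_0^*=\{k_0,k_1\}$ with $e_{k_0}=0$, $e_{k_1}=1/V$. Let $e_k=n/V$ for the other $n=V-2$ modes. Then $\rhoc=\Delta=1$ and $\vep_L=2/n$. All hypotheses of \cite[Theorem 2.2]{L} hold for large $L$, and $C_2$ does not depend on $L$. By \eqref{eq:arch}, the variable $h:=E_0=|\Phi_{k_1}|^2/V^2$ has a density on $[0,1]$ proportional to
\[
 \rme^{-2h}(1-h/n)^{-n}\quad\text{under }\mu_1\,,\qquad
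 (1-h/n)^{-n}\quad\text{under }\mu_1^-\,.
\]
These functions converge uniformly to $\rme^{-h}$ and $\rme^{h}$, so the two expectations of $\sqrt h$ have different limits. As a function of $\Phi$, $\sqrt h$ has the Lipschitz constant $L^{-d/2}$. Therefore $L^{-d/2}W_2(\mu_1,\mu_1^-)$ stays bounded away from zero. Since $L^{-d/2}W_2(\mu_0,\mu_1)\to0$ by Corollary \ref{th:L}, the same convergence cannot hold for $\mu_1^-$.

\section{Proof of the main result, Theorem \ref{th:main}}\label{sec:proof}

We prove the two items together, setting
\[
 \mu:=\mu_1\,,\quad\eta:=\frac{V_0}{\Delta}\max(\sigma,\delta_L\rhoc)\quad\text{in item \ref{it:one}}\,;\qquad
 \mu:=\bar\mu_1\,,\quad\eta:=\frac{V_0}{\Delta}\,\sigma\quad\text{in item \ref{it:two}}\,.
\]
Use the variables $z:=\Phi/V$ with their Euclidean norm, and let $\lambda_k:=Ve_k$. Since $\norm{\Phi}^2=V|z|^2$, the claim becomes $W_2(\mu_0,\mu)^2\le8\rho\eta$.

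Choose $k_0\in\Lambda^*_0$ with $e_{k_0}=0$, and write $z=(\zeta,y,u)$. Here $\zeta=z_{k_0}$, the vector $y\in\C^{V_0-1}$ lists the other condensate modes, and $u$ is the normal fluid. (The space $\C^0$ is a point of unit measure.) The energy $E_0=\sum_k\lambda_k|y_k|^2\ge0$ depends on $y$ only. Under $\mu_+$, whose expectation we denote by $\mean{\cdot}$, the variables $\lambda_k|u_k|^2$ are independent and exponential with mean one. Thus $|u|^2$ has mean $\rhoc$ and variance $\sigma^2$.

In particular, $|z|^2$ has mean $\rho$ under both $\mu_0$ and $\mu$. By the parallelogram law, every coupling $\gamma$ of these measures satisfies
\begin{equation}\label{eq:par}
 W_2(\mu_0,\mu)^2\le\int|z-z'|^2\,\rmd\gamma=4\rho-\int|z+z'|^2\,\rmd\gamma\,.
\end{equation}
This settles the case $\eta\ge\frac12$, and we assume from now on that $\eta<\frac12$.

\medskip
\emph{(Step 1: A common reference measure.)}
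Define
\[
 \nu:=\frac{\rmd\theta}{2\pi}\times c\,\rme^{-E_0(y)}\rmd y\times\mu_+[\rmd u]\,,\qquad
 F(t):=c\int_{|y|^2<t}\rme^{-E_0(y)}\,\rmd y\,,\quad t\in\R\,,
\]
where $\theta\in[0,2\pi]$ and $c>0$ is chosen so that $F(\Delta)=1$. For $|y|^2<t$, let
\[
 T_t:=\bigl(\sqrt{t-|y|^2}\,\rme^{\ci\theta},\,y,\,u\bigr)\,.
\]
The condensate has mass $m:=\rho-|u|^2$ under $\mu_0$, and mass $\Delta$ under $\mu$. Integrating out $|\zeta|$ by \eqref{eq:arch}, we obtain for bounded continuous $f$
\begin{equation}\label{eq:rep}
 \int f\,\rmd\mu_0=\frac1{Z_0}\int_{|y|^2<m}f(T_m)\,\rmd\nu\,,\qquad
 \int f\,\rmd\mu=\frac1{Z}\int_{|y|^2<\Delta}f(T_\Delta)\,r(y)\,\rmd\nu\,,
\end{equation}
where $Z_0$ and $Z$ are normalization constants. In item \ref{it:two} we have $r=1$. In item \ref{it:one},
\[
 r=\prod_{k\in\Lambda_+^*}\frac{\rme^{-s_k}}{1-s_k}\,,\qquad
 s_k:=\frac{E_0}{\lambda_k\Delta}\in[0,\delta_L]\,,\qquad
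 \sum_{k\in\Lambda_+^*}s_k=\frac{E_0\rhoc}{\Delta}\,.
\]
The identity $-s-\ln(1-s)=s^2\int_0^1t(1-st)^{-1}\rmd t$ shows that
\begin{equation}\label{eq:elem}
 1\le\frac{\rme^{-s}}{1-s}\le\rme^{s^2}\qquad\text{for all }s\le\tfrac12\,.
\end{equation}
As $\sum_ks_k^2\le\delta_LE_0\rhoc/\Delta$, it follows that $1\le r\le\rme^{\eta E_0/V_0}$ in both items.

\medskip
\emph{(Step 2: Both $1/Z$ and $1/Z_0$ are at least $1-\eta$.)}
The function $F$ is nondecreasing, and scaling $y$ gives
\begin{equation}\label{eq:scale}
 F(a\Delta)=a^{V_0-1}\,c\int_{|y|^2<\Delta}\rme^{-aE_0(y)}\,\rmd y\,,\qquad a>0\,.
\end{equation}
Taking $a=1-\eta/V_0$ and using the upper bound for $r$, we get $Z\le a^{1-V_0}F(a\Delta)\le a^{-V_0}$. Hence $1/Z\ge1-\eta$ by Bernoulli's inequality.

To bound $Z_0=\mean{F(m)}$, write $m=(1+X/V_0)\Delta$, that is,
\[
 X:=\frac{V_0}{\Delta}\bigl(\rhoc-|u|^2\bigr)\,,\qquad X_\pm:=\max(\pm X,0)\,.
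\]
Then $\mean{X}=0$ and $\mean{X^2}\le\eta^2$, so $\mean{|X|}=2\mean{X_-}\le\eta$. Also, $\mean{\rme^X}$ is the product of the factors $\rme^{-s}/(1-s)$ at $s=-V_0/(\lambda_k\Delta)$, $k\in\Lambda_+^*$, so $\mean{\rme^X}\le\rme^{\eta^2}$ by \eqref{eq:elem}. By \eqref{eq:scale} and monotonicity, $F(a\Delta)$ lies between $1$ and $a^{V_0}$ for every $a>0$. Consequently,
\begin{equation}\label{eq:F}
 1-X_-\le F(m)\le\rme^{X_+}\,.
\end{equation}
This includes the case $m\le0$, where $F(m)=0$ and $X_-\ge1$. Since $\rme^{X_+}\le\rme^X+X_-$ and $\eta<\frac12$,
\[
 Z_0\le\rme^{\eta^2}+\frac\eta2\le\rme^{\eta^2+\eta/2}\le\rme^{\eta}\,,
\]
and thus $1/Z_0\ge1-\eta$.

\medskip
\emph{(Step 3: The coupling.)}
Restrict $(1-\eta)\nu$ to the set $A:=\{|y|^2<\min(m,\Delta)\}$, and let $\gamma_0$ be its image under the map $(T_m,T_\Delta)$. By \eqref{eq:rep}, Step 2 and $r\ge1$, the marginals of $\gamma_0$ are bounded by $\mu_0$ and $\mu$. Hence, by \eqref{eq:complete}, there is a coupling $\gamma\ge\gamma_0$.

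The points $T_m$ and $T_\Delta$ differ only in the modulus of their first coordinate. Therefore, on $A$,
\[
 |T_m+T_\Delta|^2\ge4\bigl(\min(m,\Delta)+|u|^2\bigr)=4\bigl(\rho-\Delta X_+/V_0\bigr)\ge4\rho\,(1-X_+)\,.
\]
At fixed $u$, integration over $\theta$ and $y$ in $A$ produces the factor $F(\min(m,\Delta))$. This factor equals $1$ if $X\ge0$, and by \eqref{eq:F} it is at least $1-|X|$ if $X<0$. It follows that
\[
 \int|z+z'|^2\,\rmd\gamma\ge(1-\eta)\int_A|T_m+T_\Delta|^2\,\rmd\nu
 \ge4\rho\,(1-\eta)\mean{1-|X|}\ge4\rho\,(1-\eta)^2\,.
\]
Inserting this in \eqref{eq:par} gives $W_2(\mu_0,\mu)^2\le8\rho\eta$, which proves the Theorem. \qed

\appendix
\section{The $\delta$-constraints and couplings}

For $t>0$ and a continuous function $f$ on $\C^n$, we set
$\int f(z)\,\delta(|z|^2-t)\,\rmd z:=\frac{\rmd}{\rmd t}\int_{|z|^2<t}f(z)\,\rmd z$.
As in \cite[Appendix A]{L}, this is a multiple of the uniform measure on the sphere $|z|^2=t$. A positive factor in the argument of $\delta$ affects only the normalization. Write $z=(\zeta,v)\in\C\times\C^{n-1}$ and substitute $\zeta=\sqrt{s-|v|^2}\,\rme^{\ci\theta}$, for which $\rmd\zeta=\frac12\rmd s\,\rmd\theta$. The ball becomes $|v|^2<s<t$, and differentiating in $t$ yields Archimedes' formula
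\begin{equation}\label{eq:arch}
 \int f(z)\,\delta(|z|^2-t)\,\rmd z
 =\frac12\int_{|v|^2<t}\rmd v\int_0^{2\pi}\rmd\theta\,
 f\bigl(\sqrt{t-|v|^2}\,\rme^{\ci\theta},v\bigr)\,.
\end{equation}

A coupling of two probability measures $\mu$ and $\mu'$ is a measure on the product space with these marginals, and $W_2(\mu,\mu')^2$ is the infimum of the mean squared distance over all couplings. Suppose that a positive measure $\gamma_0$ of total mass $p$ has marginals $\alpha\le\mu$ and $\alpha'\le\mu'$. Then $\mu-\alpha$ and $\mu'-\alpha'$ are positive measures of mass $1-p$, so
\begin{equation}\label{eq:complete}
 \gamma:=\gamma_0+\frac{(\mu-\alpha)\times(\mu'-\alpha')}{1-p}
\end{equation}
is a coupling with $\gamma\ge\gamma_0$. If $p=1$, the second term is omitted.

\end{document}
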